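\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\e}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Regularity for $\det D^2u=f(u)$ in higher dimensions]{Regularity for the equation $\det D^2u=f(u)$ in three and higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u$ be a convex solution of $\det D^2u=f(u)$ in one of its bounded sublevel sets, where $f$ is measurable and lies between two positive constants. Mooney and Sen showed that in the plane $u$ is locally $C^{1,1}$ and its small level sets are asymptotically ellipses, and they asked about higher dimensions. We extend their theorem to three dimensions. In every dimension we prove it in a universal neighborhood of the minimum point, and elsewhere outside a closed null set of heights, which is empty if $f$ has one-sided limits. We also show that the regular level sets are real analytic and that the convergence to an ellipsoid has a power rate. These two facts are new even in the plane.
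\end{abstract}
\maketitle

\section{Introduction}

This paper concerns convex Alexandrov solutions of
\begin{equation}\label{MA}
\det D^2u=f(u),\qquad 0<\lambda\le f\le\Lambda,
\end{equation}
in domains of $\R^n$, where $f$ is only Borel measurable. For a general right hand side with values in $[\lambda,\Lambda]$, strictly convex solutions are $C^{1,\alpha}$ and $W^{2,1+\e}$ \cite{C3,DFS}, but they need not be $C^{1,1}$ \cite{W}. Motivated by rotating waves for the semigeostrophic equations, Mooney and Sen \cite[Theorem 1.1]{MS} found that \eqref{MA} behaves much better when $n=2$. Solutions are $C^{1,1}$, their level sets are smooth, and the rescaled level sets converge to an ellipse at the minimum point. They asked whether this persists in higher dimensions \cite[Section 8]{MS}, and they predicted that the level sets are analytic.

Our first result answers their question in three dimensions and confirms their prediction. Write $S_t=\{u<t\}$. We call a convex function $u\in C(\overline{S_1})$ \emph{normalized} if
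\[
\min u=u(0)=0,\qquad u=1\text{ on }\partial S_1,\qquad B_{1/K}\subset S_1\subset B_K .
\]
Here $K=K(n,\lambda,\Lambda)$ is fixed so large that every section can be put in this position by rescaling (Lemma \ref{caff}). Constants depending only on $n,\lambda,\Lambda$ are called universal.

\begin{theorem}\label{Main}
Let $n\in\{2,3\}$, and let $u$ be a normalized solution of \eqref{MA}. There are universal constants $C,t_0,\gamma_0>0$ such that the following hold.
\begin{enumerate}[label=\Roman*.]
\item $u\in C^{1,1}_{loc}(S_1)$, and $C^{-1}I\le D^2u\le CI$ in $S_{1/2}$.
\item For $0<t<1$, the level set $\{u=t\}$ is uniformly convex and real analytic.
\item There is an ellipsoid $\mathcal E$ centered at $0$ such that the support functions of $S_t$ and $\mathcal E$ satisfy
\begin{equation}\label{rate}
\big\||S_t|^{-1/n}h_{S_t}-h_{\mathcal E}\big\|_{C^k(\Sp)}\le C_k\,t^{\gamma_0}\qquad(0<t\le t_0,\ k\ge0),
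\end{equation}
with $C_k=C_k(n,\lambda,\Lambda)$.
\end{enumerate}
\end{theorem}

In arbitrary dimension we obtain all three conclusions near the minimum point, again with no further hypothesis on $f$. Away from the minimum, regularity can fail only at heights around which $f$ oscillates on every small scale. Set
\[
\omega(t,r)=\min_{a,b\in[\lambda,\Lambda]}\frac1r\Big(\int_{t-r}^t|f-a|+\int_t^{t+r}|f-b|\Big).
\]

\begin{theorem}\label{Main2}
Let $n\ge2$, and let $u$ be a normalized solution of \eqref{MA}. There are universal constants $C,t_0,\gamma_0,\e_*>0$ and a set $Z\subset(t_0,1)$, closed in $(0,1)$ and of measure zero, such that the following hold.
\begin{enumerate}[label=\Roman*.]
\item $u\in C^{1,1}_{loc}(S_1\setminus u^{-1}(Z))$, and $C^{-1}I\le D^2u\le CI$ in $S_{t_0}$.
\item For $t\in(0,1)\setminus Z$, the level set $\{u=t\}$ is uniformly convex and real analytic.
\item The estimate \eqref{rate} holds for some ellipsoid $\mathcal E$ centered at $0$.
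\item If $t\in Z$, then $\liminf_{r\to0}\omega(t,r)\ge\e_*$. In particular, $Z$ is empty if $f$ has one-sided limits at every point.
\end{enumerate}
\end{theorem}

Part IV covers all continuous $f$ and all $f$ of bounded variation. For $n\ge4$ and general measurable $f$, we do not know whether $Z$ can be nonempty. The regularity $C^{1,1}$ cannot be improved to $C^2$ when $f$ jumps. For $n\ge3$ one also cannot drop the boundary condition altogether, because of Pogorelov's singular solutions of $\det D^2u=1$.

The closest earlier work in higher dimensions is that of Jin, Mooney, Sen, Tu and Xiong \cite{JMSTX}. They extend the monotone quantity of \cite{MS} to all $n$ and use it to classify global solutions of the obstacle problem $\det D^2u=u^q$. By a spectral analysis of the support functions, they also find the asymptotics at an isolated zero for $\det D^2u=g(x)u^q$ with $g$ H\"older continuous. In that setting, Hessian estimates at positive heights come from Caffarelli's Schauder theory. For measurable $f$, such estimates are the main difficulty. In the plane they were obtained in \cite{Li,MS} through the partial Legendre transform, which linearizes the model equation $\det D^2w=g(x_n)$ only when $n=2$.

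Our treatment of the model equation also gives a Liouville theorem. For planar versions, see \cite{JX} and \cite[Theorem 1.4]{MS}.

\begin{theorem}\label{Liouville}
Let $w$ be a convex solution of $\det D^2w=g(x_3)$ in $\R^3$, where $g$ is measurable and $\lambda\le g\le\Lambda$. Then, up to adding an affine function,
\[
w(x',x_3)=\frac12M(x'+x_3b)\cdot(x'+x_3b)+\frac1{\det M}\int_0^{x_3}(x_3-s)g(s)\,ds
\]
for some positive definite $2\times2$ matrix $M$ and some $b\in\R^2$.
\end{theorem}

The proofs have three parts. The first is an $\e$-regularity theorem near solutions of the above form, valid in all dimensions. It follows the improvement of flatness scheme of \cite{S1,DS,MS}.

The second part is the main new argument. We show that at a singular point of the model equation, the tangential determinant $J=\det D^2_{x'}w$ vanishes at a power rate, while $\log J$ satisfies an $H^1$ bound in the partial Legendre variables. Hence the singular set is $\mathcal H^{n-2}$-null in those variables. When $n=3$, every point is therefore enclosed by a sphere of regular points, and a maximum principle carries the Hessian bound inside. In higher dimensions we treat jumps of $f$ with a version of the monotonicity formula of Collins and Tong \cite{CT}. Analyticity comes from Angenent's parameter trick \cite{An}; see \cite{CE,EM,N} for analogous results on streamlines of Euler flows.

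The third part concerns the minimum point. The monotone quantity of \cite{MS,JMSTX} makes small sections nearly ellipsoidal, so $\e$-regularity applies to them in every dimension. We then linearize the flow of the support functions to obtain \eqref{rate}.

Section \ref{sec:pre} collects preliminary facts, and Section \ref{sec:exp} proves $\e$-regularity. Section \ref{sec:model} treats the model equation and Theorem \ref{Liouville}. Section \ref{sec:level} deals with level sets at positive height. Section \ref{sec:min} deals with the minimum point and completes the proofs of Theorems \ref{Main} and \ref{Main2}. Section \ref{sec:open} records what remains open.

\section{Preliminaries}\label{sec:pre}

We write $x=(x',x_n)$, and we use $\nabla'$, $\Delta'$ and $D'^2$ for derivatives in $x'$. The notation $a\sim b$ means that $a/b$ lies between positive universal constants.

\subsection{Sections and the linearized equation}
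Let $\ell_x$ be a supporting affine function of $w$ at $x$, and put $S_\tau(w,x)=\{w<\ell_x+\tau\}$. The following facts are due to Caffarelli \cite{C1,C3}; see also \cite[Chapter 4]{F}.

\begin{lemma}\label{caff}
Suppose that $\lambda/2\le\det D^2w\le2\Lambda$.
\begin{enumerate}[label=(\alph*)]
\item If $S_\tau(w,x_0)$ is compactly contained in the domain, there is a matrix $A$ with $|\det A|=1$ such that
\begin{equation}\label{resc}
\tilde w(x)=\tau^{-1}(w-\ell_{x_0})(x_0+\sqrt\tau Ax),
\end{equation}
restricted to $\{\tilde w\le1\}$, is normalized.
\item There are universal $\alpha\in(0,1/2)$ and $\beta$ such that, if $w$ is normalized,
\[
c_\delta|x-y|^\beta\le w(y)-\ell_x(y)\le C_\delta|x-y|^{1+2\alpha}\qquad(x\in S_{1-\delta},\ y\in S_1).
\]
\item The normalized solutions, extended by $1$, form a compact set for uniform convergence. Convergent sequences also converge in $C^{1,\alpha}_{loc}(S_1)$, and their Monge--Amp\`ere measures converge weakly.
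\end{enumerate}
\end{lemma}

We fix this $\alpha$. We also use two standard consequences of Caffarelli's theory \cite{C1,C2,F}. Strictly convex solutions with smooth positive right hand side are smooth. Entire solutions with right hand side in $[\lambda,\Lambda]$ are strictly convex, and so have bounded sections.

The next lemma is due to Caffarelli and Guti\'errez \cite{CG}; see also \cite{Le}. As usual, $(w^{ij})=(D^2w)^{-1}$.

\begin{lemma}\label{CG}
There are universal $\tau_0\in(0,1/4)$ and $\sigma\in(0,1)$ such that the following hold if $w$ is smooth and normalized, with $\lambda\le\det D^2w\le\Lambda$.
\begin{enumerate}[label=(\alph*)]
\item If $w^{ij}v_{ij}=0$ in $S_{1/2}$, then $[v]_{C^\sigma(S_{\tau_0})}\le C\sup_{S_{1/2}}|v|$.
\item If $v\ge0$ and $w^{ij}v_{ij}\le0$ in $S_{1/2}$, then $|\{v>s\}\cap S_{\tau_0}|\le C(s^{-1}\inf_{S_{\tau_0}}v)^\sigma$ for all $s>0$.
\end{enumerate}
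\end{lemma}

\subsection{Partial Legendre transform}
Consider the model equation
\begin{equation}\label{model}
\det D^2w=g(x_n),\qquad\lambda\le g\le\Lambda.
\end{equation}
Pogorelov's estimate for $w_{ee}$ differentiates the equation only in the direction $e$, so for $e\perp e_n$ it involves no derivatives of $g$ (see e.g.\ \cite{S2}). Thus, if $w$ is a smooth solution equal to $1$ on the boundary of a convex domain between $B_{1/K}$ and $B_K$, then
\begin{equation}\label{pog}
D'^2w\le CI\quad\text{in }\{w\le3/4\},\qquad C\text{ universal}.
\end{equation}

For $w$ strictly convex and $C^1$, the map $\Pi(x)=(\nabla'w(x),x_n)=(p,t)$ is a homeomorphism onto an open set. The partial Legendre transform is $\phi(p,t)=p\cdot x'-w(x)$. It is strictly convex in $p$, and $\nabla_p\phi=x'$, $\phi_t=-w_n$. When $w$ is smooth, set
\[
J=\det D'^2w,\qquad q=\det D_p^2\phi=1/J,\qquad(\Phi^{ij})=q\,(D_p^2\phi)^{-1}.
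\]
Then $J$ is the Jacobian of $\Pi$, $D^2_p\phi=(D'^2w)^{-1}$, and $\phi_{tt}=-q\det D^2w$. So \eqref{model} becomes
\begin{equation}\label{plt}
\phi_{tt}+g(t)\det D_p^2\phi=0.
\end{equation}
The operator $w^{ij}\partial_{ij}$ annihilates $p$ and $t$. The chain rule therefore gives
\[
gq\,w^{ij}\partial_{x_ix_j}=\partial_{tt}+g\Phi^{ij}\partial_{p_ip_j}=:\mathcal A.
\]
Since $\partial_{p_i}\Phi^{ij}=0$, the operator $\mathcal A$ is also in divergence form. Its energy density is $\Gamma(v)=v_t^2+g\Phi^{ij}v_iv_j$.

\begin{lemma}\label{logq}
For smooth solutions of \eqref{model} we have $\mathcal A\log q\le-\frac1{n-1}\Gamma(\log q)$. In particular, $w^{ij}J_{ij}\ge0$.
\end{lemma}

\begin{proof}
The matrix $N=(D_p^2\phi)^{-1}D_p^2\phi_t$ has real eigenvalues, and its trace is $(\log q)_t$. By \eqref{plt}, $(\log q)_{tt}=-g\Phi^{ij}q_{ij}/q-\tr N^2$. Hence
\[
\mathcal A\log q=-\tr N^2-g\Phi^{ij}(\log q)_i(\log q)_j.
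\]
Now use $\tr N^2\ge(\tr N)^2/(n-1)$ and $J=e^{-\log q}$.
\end{proof}

\subsection{Hodograph transform}\label{sec:hodo}
Let $\cU$ be the set of normalized solutions of \eqref{MA}, with $f$ allowed to vary. This set is compact. Indeed, suppose that $u_k\to u$ and $f_k\rightharpoonup f$ weakly-$*$. Passing to the limit in $f_k(u_k)Du_k=D\int_0^{u_k}f_k$ gives $(\det D^2u)Du=f(u)Du$, and $Du\ne0$ away from $0$.

Let $u\in\cU$ and $x_0\in S_1\setminus\{0\}$. Rotate so that $Du(x_0)$ points along $-e_n$. The \emph{hodograph transform at $x_0$} is the convex function $w$ defined near $(x_0',u(x_0))$ by $u(x',w(x',z))=z$. It inherits local bounds of the form in Lemma \ref{caff}(b). The map $Du\mapsto Dw=(-\nabla'u/u_n,1/u_n)$ has Jacobian $|u_n|^{-n-1}$, and $x\mapsto(x',u(x))$ has Jacobian $|u_n|$. Hence, in the Alexandrov sense,
\begin{equation}\label{hodo}
\det D^2w=f(z)|w_z|^{n+2}.
\end{equation}
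The partial Legendre transform $\phi(p,t)$ of $w$ is the support function of $S_t$ evaluated at $(p,-1)$.

\section{Second order expansion and $C^{1,1}$ estimates}\label{sec:exp}

In view of \eqref{hodo}, we consider
\begin{equation}\label{pert}
\det D^2w=g(x_n)F(x),\qquad\lambda\le g\le\Lambda,\quad 0<F\in C^\alpha.
\end{equation}
Let $W(t)=\int_0^t(t-s)g(s)\,ds$. A \emph{model} for $g$ is a function
\[
P(x)=\ell(x)+\frac12M(x'+x_nb)\cdot(x'+x_nb)+\frac{W(x_n)}{\det M},
\]
where $\ell$ is affine, $M>0$ and $b\in\R^{n-1}$. Models solve \eqref{model}. We write $P_g=\frac12|x'|^2+W(x_n)$.

Call a matrix $A$ \emph{admissible} if $|\det A|=1$ and $(Ax)_n=ax_n$ with $a>0$. For \eqref{model} and \eqref{pert}, we use the rescaling \eqref{resc} only with admissible $A$. In Lemma \ref{caff}(a) this is achieved by composing with a rotation. Such rescalings preserve the form of the equation, take models to models, and multiply $J$ by a constant. Moreover, every model has the form $\ell+P_{g(a\,\cdot)}$ after an admissible change of variables, which is close to the identity if $(M,b)$ is close to $(I,0)$.

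\begin{lemma}\label{onestep}
Let $w$ solve \eqref{pert} in $B_1$, with $|w-P_g|\le\e$ and $|F-1|\le\e^2$. If $\e$ is below a universal constant, there is a model $P$ with $|M-I|+|b|\le C\e$ such that
\[
|w-P|\le C(\e|x|^3+\e^{11/10})\quad\text{in }B_c,
\]
where $c$ and $C$ are universal.
\end{lemma}

\begin{proof}
In a sublevel set $\{w<c\}\Subset B_1$, solve \eqref{model} with boundary value $c$ and with $g$ replaced by a fine mollification. By the comparison principle and the stability of the Dirichlet problem, this changes $w$ and $W$ by $O(\e^2)$. So we may assume that $F=1$ and that $w$ and $g$ are smooth. Put $v=w-P_g$. All balls below have universal radii.

\emph{Step 1: the tangential gradient.} For $i<n$, the function $v_i=w_i-x_i$ solves the linearized equation. For fixed $r$ and small $\e$, the sections of $w$ at its minimum with height $\sim r^2$ are comparable to $B_r$. If $|v_i|\le C\e^\mu$ in $B_r$ for some $\mu\in[0,1)$, then Lemma \ref{CG}(a) gives $[v_i]_{C^\sigma(B_{2cr})}\le C_r\e^\mu$. Comparing $v_i$ with a difference quotient of step $d=\e^{(1-\mu)/(1+\sigma)}$, we get
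\[
|v_i|\le C\e/d+C_r\e^\mu d^\sigma\le C_r\e^{1-(1-\mu)/(1+\sigma)}\quad\text{in }B_{cr}.
\]
Starting from $\mu=0$, finitely many steps give $|\nabla'v|\le C\e^{9/10}$ in a ball around $0$.

\emph{Step 2: linearization.} Let $\eta=\frac12|p|^2-W(t)-\phi$. Since $p=x'+\nabla'v$,
\[
\eta(p,t)=v(x',t)+\tfrac12|\nabla'v(x',t)|^2=v(p,t)+O(\e^{9/5}).
\]
By \eqref{plt}, $\eta_{tt}=g(q-1)$. Let $\chi$ be a mollifier in the first $n-1$ variables at scale $\delta=\e^{1/5}$. A change of variables and Taylor's formula give
\[
\chi*q(p,t)=\int\chi\big(p-x'-\nabla'v(x',t)\big)\,dx'=1-\Delta'(\chi*v)(p,t)+O(\e^{9/5}\delta^{-2}).
\]
Thus, with $\mathcal L=\partial_{nn}+g(x_n)\Delta'$,
\[
\mathcal L(\chi*\eta)=O(\e^{7/5}),\qquad\chi*\eta-v=O(\e^{11/10}).
\]
Let $\bar v$ solve $\mathcal L\bar v=0$ in a smaller ball, with boundary values $\chi*\eta$. The maximum principle gives $|v-\bar v|\le C\e^{11/10}$, and hence $|\bar v|\le C\e$.

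\emph{Step 3: expansion.} The operator $\mathcal L$ is in divergence form and commutes with $\nabla'$. Caccioppoli's inequality and the equation bound $\partial_n^j\nabla'^k\bar v$ in $L^2_{loc}$ by $C_k\e$, for $j\le2$ and all $k$. By Sobolev embedding, the same bounds hold pointwise for $j\le1$. Let $N=D'^2\bar v(0)$ and $b=\nabla'\bar v_n(0)$. Then
\begin{align*}
\bar v(x)&=\bar v(x',0)+x_n\bar v_n(x',0)-\int_0^{x_n}(x_n-s)g(s)\Delta'\bar v(x',s)\,ds\\
&=\ell(x)+\tfrac12Nx'\cdot x'+x_n\,b\cdot x'-(\tr N)W(x_n)+O(\e|x|^3).
\end{align*}
The model with parameters $\ell$, $M=I+N$ and $b$ therefore differs from $P_g+\bar v$ by $O(\e|x|^3+\e^2)$.
\end{proof}

\begin{prop}\label{ereg}
Let $\gamma=\alpha/2$. There are universal $\e_0,C>0$ such that, if $w$ solves \eqref{pert} in $B_1$ and $\|w-P_g\|_{L^\infty(B_1)}+\|F-1\|_{C^\alpha(B_1)}\le\e_0$, then in $B_{1/2}$
\begin{equation}\label{est}
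C^{-1}I\le D^2w\le CI,\qquad\|\nabla'w\|_{C^{1,\gamma}}\le C.
\end{equation}
\end{prop}

\begin{proof}
Fix $y\in B_{1/2}$ and translate it to the origin. Replace $(g,F)$ by $(F(y)g,F/F(y))$, which changes $\lambda$ and $\Lambda$ by at most a factor of $2$. Let $r_k=r^k/2$ and $\delta_k=\delta_0r^{k\gamma}$. We choose $r$, then $\delta_0$, then $\e_0$ small. We claim that there are models $P_k$ with $(M_0,b_0)=(I,0)$ and
\[
|w-P_k|\le\delta_kr_k^2\ \text{ in }B_{r_k},\qquad|M_{k+1}-M_k|+|b_{k+1}-b_k|\le C\delta_k.
\]
The model $P_0$ exists if $\e_0\ll\delta_0$. Given $P_0,\dots,P_k$, the pair $(M_k,b_k)$ is close to $(I,0)$. Let $A_k$ be an admissible matrix close to $I$ that puts $P_k$ in standard form. The function $4r_k^{-2}(w-\ell_k)(r_kA_kx/2)$ satisfies the hypotheses of Lemma \ref{onestep} with $\e=4\delta_k$, because $|F-1|\le C\e_0r^{k\alpha}\le\delta_k^2$ in $B_{r_k}$. Scaling back gives a model $P_{k+1}$ with
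\[
|w-P_{k+1}|\le C(r^3+\delta_0^{1/10})\delta_kr_k^2\le\delta_{k+1}r_{k+1}^2\quad\text{in }B_{r_{k+1}}.
\]
This proves the claim. In the original coordinates, the limit $P^y$ of the $P_k$ satisfies
\begin{equation}\label{expansion}
|w-P^y|\le C|x-y|^{2+\gamma},\qquad D^2P^y\le CI.
\end{equation}
This gives the upper Hessian bound, and the equation gives the lower one.

For $i<n$ and $j\le n$, any second difference quotient of a model $P$ in the directions $e_i,e_j$ equals the constant $\partial_{ij}P$. By \eqref{expansion}, the corresponding quotient of $w$ at $x$ with small step $d$ is within $Cd^\gamma$ of $\partial_{ij}P^y$ whenever $|x-y|\le d$. Hence $w_{ij}(y)=\partial_{ij}P^y$, and this function of $y$ is $C^\gamma$.
\end{proof}

We call $x_0$ a \emph{regular point} of a solution of \eqref{pert} if $w\in C^{1,1}$ and $\nabla'w\in C^1$ near $x_0$. Otherwise $x_0$ is \emph{singular}. These notions are invariant under rescaling.

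Suppose that $0$ is regular and $F(0)=1$. Let $P$ be the model with the same value, gradient and $D\nabla'$ as $w$ at $0$. Solving \eqref{pert} for $w_{nn}$ shows that, almost everywhere near $0$,
\begin{equation}\label{match}
|D^2w-D^2P|\le C\big(|D\nabla'w-D\nabla'w(0)|+|F-1|\big),
\end{equation}
where $C$ depends on the local Hessian bound. In particular, $w=P+o(|x|^2)$.

\begin{corollary}\label{stable}
Let $w_k$ and $w$ solve \eqref{pert} near $0$, with data $(g_k,F_k)$ and $(g,F)$, where $F(0)=1$. Suppose that $w_k\to w$ uniformly, $F_k\to F$ in $C^\alpha$, and $g_k\rightharpoonup g$ weakly-$*$. If $0$ is regular for $w$, then for large $k$ the estimates \eqref{est} hold for $w_k$ near $0$, with a neighborhood and a constant independent of $k$.
\end{corollary}

\begin{proof}
Since $w=P+o(|x|^2)$, some rescaling of $w$ satisfies the hypothesis of Proposition \ref{ereg} with $\e_0/2$. Apply the same transformation to $w_k$. Weak-$*$ convergence of $g_k$ gives uniform convergence of the corresponding functions $W$, so the proposition applies for large $k$.
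\end{proof}

\section{A Liouville theorem for $\det D^2w=g(x_n)$}\label{sec:model}

Let $\cW$ be the compact set of normalized solutions of \eqref{model}, with $g$ allowed to vary. Let $\cW_s$ consist of those which are singular at $0$. By Corollary \ref{stable}, $\cW_s$ is compact.

Given $w\in\cW$, let $g_k$ be standard mollifications of $g$. Let $w_k$ solve $\det D^2w_k=g_k(x_n)$ in $S_1$, with boundary value $1$. The $w_k$ are smooth, and they converge to $w$ uniformly and in $C^1_{loc}$. We write $J_k,\Pi_k,\phi_k,q_k$ for the associated objects.

\subsection{The size of the singular set}

\begin{lemma}\label{decay}
There is a universal $\delta>0$ such that, if $x_0\in S_{1/2}$ is a singular point of $w\in\cW$, then for all small $r$
\[
\limsup_{k\to\infty}\ \sup_{B_r(x_0)}J_k\le Cr^\delta.
\]
\end{lemma}

\begin{proof}
We claim that for some universal $\mu>0$, every smooth element of $\cW$ within distance $\mu$ of $\cW_s$ satisfies
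\begin{equation}\label{drop}
\sup_{S_{\tau_0}}J\le(1-\mu)\sup_{S_{1/2}}J.
\end{equation}
If not, there are smooth $\bar w_j\in\cW$ converging to some $\bar w\in\cW_s$, for which the ratio of the two suprema tends to $1$. In the proof of the claim, $g,J,\Pi,\phi$ refer to these functions. By \eqref{pog}, we may assume that $N_j=\sup_{S_{1/2}}J_j$ converges to a finite limit $N$. By Lemma \ref{logq}, $N_j-J_j$ is a nonnegative supersolution in $S_{1/2}$. Lemma \ref{CG}(b) then shows that $J_j\to N$ in measure, and hence in $L^1$, near $0$.

For test functions $\chi$ supported near $0$ we have
\[
\int\chi\,dp\,dt=\int\chi(\Pi_j)J_j\,dx,\qquad\int\phi_j\chi_{tt}\,dp\,dt=-\int\chi(\Pi_j)g_j\,dx.
\]
In the limit, the first identity shows that $N>0$ and that $\Pi$ pushes $dx$ forward to $N^{-1}dp\,dt$. By continuity in $t$, it follows that $\det D^2_p\phi(\cdot,t)=1/N$ in the Alexandrov sense for each small $t$. So $\phi(\cdot,t)$ is smooth. The second identity gives $\phi_{tt}=-g/N$, that is,
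\[
\phi=\psi_0(p)+t\psi_1(p)-W(t)/N.
\]
Now $\log\det(D^2\psi_0+tD^2\psi_1)$ is constant in $t$. The strict concavity of $\log\det$ forces $\psi_1$ to be affine. Hence, near $0$,
\[
\bar w=\psi_0^*(x'+x_nb)+cx_n+W(x_n)/N,
\]
where the Legendre transform $\psi_0^*$ is smooth. So $0$ is regular for $\bar w$. This contradiction proves \eqref{drop}.

Fix a small universal $\tau_1$ and an integer $j\ge0$. Consider normalized rescalings of $w_k$ at $x_0$ with height $\tau_1(2\tau_0)^j$. Their limit points as $k\to\infty$ are rescalings of $w$ at $x_0$, so they lie in $\cW_s$. Thus \eqref{drop} applies for large $k$. Starting from \eqref{pog}, we conclude that for each $j$ and all large $k$,
\[
J_k\le C(1-\mu)^j\quad\text{in }S_{\tau_1(2\tau_0)^j/2}(w_k,x_0).
\]
Since $S_\tau(w_k,x_0)\supset B_{c\tau}(x_0)$, the lemma follows.
\end{proof}

\begin{lemma}\label{size}
Let $w\in\cW$ have singular set $\Sigma$, and let $B$ be a ball centered at $0$ with $2B\Subset\Pi(S_{1/2})$. Then $\mathcal H^{n-2}(\Pi(\Sigma)\cap B)=0$.
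\end{lemma}

\begin{proof}
For large $k$, the function $\phi_k$ is defined in $2B$, and $\Pi_k^{-1}\to\Pi^{-1}$ uniformly there. By \eqref{pog}, $D_p^2\phi_k\ge cI$. Therefore
\[
q_k\ge c,\qquad cI\le(\Phi_k^{ij})\le Cq_kI,\qquad\int_{2B}q_k\,dp\,dt\le|S_1|.
\]
Let $\chi\in C_c^\infty(2B)$ equal $1$ on $B$. Multiply the inequality of Lemma \ref{logq} by $\chi^2$, integrate by parts, and use Cauchy--Schwarz. This gives
\[
c\int_B|D\log q_k|^2\le\int\chi^2\Gamma(\log q_k)\le4(n-1)^2\int\Gamma(\chi)\le C\int(1+q_k)|D\chi|^2.
\]
Hence a subsequence of $\log q_k$ converges weakly in $H^1(B)$ to some function $\Theta$.

The map $\Pi^{-1}$ is H\"older continuous, since for $x,y\in S_{1/2}$
\[
c|x-y|^\beta\le(Dw(x)-Dw(y))\cdot(x-y)\le C|\Pi(x)-\Pi(y)|.
\]
So Lemma \ref{decay} gives, for each $z\in\Pi(\Sigma)\cap B$ and all small $r$,
\begin{equation}\label{loggrowth}
\Theta\ge c\log(1/r)-C\quad\text{a.e.\ in }B_r(z).
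\end{equation}
On the other hand, $|D\Theta|^2$ is integrable, so $r^{2-n}\int_{B_r(z)}|D\Theta|^2\to0$ for $\mathcal H^{n-2}$-a.e.\ $z$ \cite[Section 2.4.3]{EG}. At such a point, Poincar\'e's inequality shows that the averages of $\Theta$ over $B_r(z)$ and $B_{2r}(z)$ differ by $o(1)$. These averages are then $o(\log(1/r))$, which is incompatible with \eqref{loggrowth}.
\end{proof}

\subsection{Dimensions two and three}

\begin{theorem}\label{three}
If $n\le3$, then $\cW_s$ is empty.
\end{theorem}

\begin{proof}
For $n=2$ this is contained in Lemma \ref{size}. Let $n=3$, and suppose that $w\in\cW_s$. Since $\mathcal H^1(\Pi(\Sigma)\cap B)=0$, some sphere $\partial B_r\subset B$ misses $\Pi(\Sigma)$. Apply Corollary \ref{stable} at each point of the compact set $\Pi^{-1}(\partial B_r)$. We obtain $C_0$ such that $D_p^2\phi_k\le C_0I$ on $\partial B_r$ for all large $k$.

For a smooth solution of $\phi_{tt}+g(\phi_{11}\phi_{22}-\phi_{12}^2)=0$, the function $\xi=\phi_{11}$ satisfies
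\begin{equation}\label{xi}
\mathcal A\xi+2g\,\phi_{122}\,\xi_1-2g\,\phi_{112}\,\xi_2=0.
\end{equation}
This is an elliptic equation with smooth coefficients and no zeroth order term, so $\xi$ obeys the maximum principle. The same is true of $\phi_{22}$. Hence $q_k\le C_0^2$ throughout $B_r$. This means that $J_k\ge C_0^{-2}$ in a fixed neighborhood of $0$, which contradicts Lemma \ref{decay}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Liouville}]
Subtract the tangent plane at $0$. Along some sequence $\tau\to\infty$, normalized rescalings $w_\tau$ at $0$ converge in $\cW$. The limit is regular at $0$ by Theorem \ref{three}. By Corollary \ref{stable} and \eqref{match}, there are models $P_\tau$ with
\[
|w_\tau-P_\tau|\le C|x|^{2+\gamma}\le Cw_\tau^{1+\gamma/2}\quad\text{in }\{w_\tau<c\},
\]
where $c$ and $C$ are independent of $\tau$. Scaling back, $w$ is within $C\tau^{-\gamma/2}w^{1+\gamma/2}$ of a model for $g$ in $\{w<c\tau\}$. Thus $w$ is a locally uniform limit of models for $g$. Their matrices $M$ converge, and the limit is positive definite because $w$ is strictly convex. The other parameters then converge as well, so $w$ is a model.
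\end{proof}

\subsection{Step functions}
By a \emph{step function} we mean a function $\R\to[\lambda,\Lambda]$ that is constant on each side of $0$. The monotone quantity in the next proof is an integrated form of the one in \cite{CT}; see also \cite{Y}.

\begin{prop}\label{step}
In any dimension, no element of $\cW_s$ has a step function as its right hand side.
\end{prop}

\begin{proof}
Suppose that $w\in\cW_s$ does. Then $\int|sg_k'(s)|\,ds\to0$. Subtract from $w_k$ its tangent plane at $0$. Put $\Psi=x\cdot Dw_k\ge w_k$ and $v=\Psi-2w_k$, and let $U$ be the cofactor matrix of $D^2w_k$. Then
\[
U^{ij}\Psi_{ij}=2ng_k+x_ng_k',\qquad U^{ij}v_iv_j=U^{ij}\Psi_i\Psi_j-4g_k\Psi.
\]
For $s<1/2$, let $m_k(s)=\int(s-\Psi)_+g_k\,dx$. Multiply the first identity by $(s-\Psi)_+$ and integrate by parts. Combined with the second identity, this gives
\begin{equation}\label{ct}
\int_{\{\Psi<s\}}U^{ij}v_iv_j\,dx=(2n+4)m_k(s)-4sm_k'(s)+o(1).
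\end{equation}
The convex functions $m_k$ converge to $m(s)=\int(s-x\cdot Dw)_+g\,dx$, so $m_k'\to m'$ almost everywhere. It follows that $s^{-n/2-1}m(s)$ is nonincreasing. This quantity is bounded, since $m(s)\le\Lambda s|S_s|$. For a rescaling at $0$ with height $\tau$, its value at $s$ is the value for $w$ at $\tau s$.

A limit of normalized rescalings at $0$ as $\tau\to0$ lies in $\cW_s$ and has the same right hand side. Passing to such a limit, we may assume that $s^{-n/2-1}m(s)$ is constant. Then the left side of \eqref{ct} tends to $0$. We have $\lambda|Dv|^2\le(\Delta w_k)U^{ij}v_iv_j$, and $\Delta w_k$ is bounded in $L^1_{loc}$. Hence $Dv\to0$ in $L^1$ near $0$, and so $x\cdot Dw=2w$ near $0$.

Thus $\Pi$ is homogeneous of degree one near $0$, and $|\Pi(B_r)|=cr^n$ with $c>0$. But Lemma \ref{decay} gives
\[
|\Pi(B_r)|\le\liminf_{k\to\infty}\int_{B_{2r}}J_k\le Cr^{n+\delta},
\]
which is a contradiction for small $r$.
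\end{proof}

\section{Level sets at positive height}\label{sec:level}

Let $u\in\cU$. We call $x_0\neq0$ \emph{regular} if $u\in C^{1,1}$ and $Du/|Du|\in C^1$ near $x_0$. This notion is affine invariant. It holds exactly when the hodograph transform at $x_0$ is regular at the corresponding point. A height $t\in(0,1)$ is \emph{regular} if every point of $\{u=t\}$ is regular. Let $Z$ be the set of heights that are not regular.

\begin{prop}\label{heights}
If $n\le3$, then $Z$ is empty. In any dimension, there is a universal $\e_*>0$ such that $\liminf_{r\to0}\omega(t,r)\ge\e_*$ for all $t\in Z$. In particular, $|Z|=0$.
\end{prop}

\begin{proof}
Let $w$ be the hodograph transform at a point of $\{u=t\}$ that is not regular. After a translation and multiplication by a constant, $w$ is singular at $0$ and solves \eqref{pert} with $g=f(t+\cdot)$ and $F(0)=1$. Its sections at $0$ shrink to a point. So in the normalized rescalings with $\tau\to0$, the factor $F$ tends to $1$ in $C^\alpha$. By Corollary \ref{stable}, every limit of these rescalings lies in $\cW_s$. For $n\le3$ this contradicts Theorem \ref{three}.

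For $\bar w\in\cW$, let $d(\bar w)$ be the distance in $L^1(S_1)$ from $\det D^2\bar w$ to the step functions of $x_n$. The function $d$ is lower semicontinuous. By Proposition \ref{step} and compactness, $d\ge c>0$ on $\cW_s$. Given $r_j\to0$, choose $\tau_j$ so that the supremum of $|x_n|$ over $S_{\tau_j}(w,0)$ equals $r_j$. The corresponding normalized rescalings dilate $x_n$ by a factor $\sim r_j$. Hence any limit $\bar w$ of them satisfies $c\le d(\bar w)\le C\limsup_j\omega(t,r_j)$. This proves the second claim. The third follows from the Lebesgue differentiation theorem.
\end{proof}

Let $h(t,\theta)$, $\theta\in\Sp$, be the support function of $S_t$. Then $h_t=1/|Du|$, evaluated at the point of $\partial S_t$ with outer normal $\theta$. From now on, $\nabla$ and $\Delta$ act on the sphere.

\begin{prop}\label{smooth}
The set $\mathcal R$ of pairs $(u,t)$ such that $t$ is a regular height of $u$ is open in $\cU\times(0,1)$. With constants that are locally uniform on $\mathcal R$, we have $C^{-1}I\le D^2u\le CI$ near $\{u=t\}$, and
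\[
\nabla^2h+hI\ge C^{-1}I,\qquad\|h(t)\|_{C^k(\Sp)}+\|h_t(t)\|_{C^k(\Sp)}\le C_k\quad(k\ge0).
\]
On the set of regular heights, $h_t$ is locally Lipschitz, and for almost every $t$
\begin{equation}\label{flow}
h_{tt}+f(t)\,h_t^{n+2}\det(\nabla^2h+hI)=0.
\end{equation}
\end{prop}

\begin{proof}
Suppose that $u_j\to u$ in $\cU$ and $x_j\to x_0\in S_1\setminus\{0\}$. Choose convergent rotations in Section \ref{sec:hodo}. After translation, the hodograph transforms at $x_j$ converge in $C^{1,\alpha}$ on a fixed ball. So Corollary \ref{stable} shows that $\mathcal R$ is open and that the hodograph transforms satisfy \eqref{est} locally uniformly. This gives the bounds on $D^2u$ and on $\nabla^2h+hI$.

Let $w$ be one of these transforms. By \eqref{est} and \eqref{hodo}, all entries of $D^2w$ are H\"older continuous in $x'$, uniformly in $z$. Kim and Krylov \cite{KK} proved $W^{2,r}$ estimates, $2<r<\infty$, for uniformly elliptic nondivergence operators with bounded coefficients whose leading coefficients are measurable in one variable and VMO in the others. We use the interior form of these estimates.

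Difference quotients of $w$ in $x'$ solve an equation of this type, obtained from
\[
\log\det D^2w=\log f(z)+(n+2)\log|w_z|.
\]
Hence $\nabla'w\in W^{2,r}_{loc}$ for all $r<\infty$. Suppose that $\nabla'^jw\in W^{2,r}_{loc}$ for all $j\le k$ and $r<\infty$. Differentiating the equation $k$ times in $x'$ gives $w^{ij}(\nabla'^kw)_{ij}=R_k$. Here $R_k$ is a polynomial in $(D^2w)^{-1}$, $1/w_z$, the $D^2\nabla'^jw$ with $j<k$, and the $\nabla'^jw_z$ with $j\le k$. Both $\nabla'R_k$ and $\nabla'w^{ij}$ lie in every $L^r_{loc}$. Another difference quotient therefore gives $\nabla'^{k+1}w\in W^{2,r}_{loc}$.

Thus all $x'$-derivatives of $w$ and $w_z$ are continuous, with locally uniform bounds. The same follows for the $p$-derivatives of $\phi$ and of $\phi_t=-w_z$, which gives the bounds on $h$ and $h_t$. Finally, $\Pi$ is a $C^1$ diffeomorphism and $w\in C^{1,1}$, so
\[
\phi_{tt}=-f(t)\phi_t^{n+2}\det D_p^2\phi\quad\text{a.e.}
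\]
With $\nu=\sqrt{1+|p|^2}$ we have $\phi=\nu h$ and $\det D_p^2\phi=\nu^{-n-1}\det(\nabla^2h+hI)$. This is \eqref{flow}.
\end{proof}

\begin{prop}\label{analytic}
If $t_*$ is a regular height, then $\{u=t_*\}$ is uniformly convex and real analytic.
\end{prop}

\begin{proof}
Let $\mathcal I$ be a short closed interval of regular heights centered at $t_*$. Fix $k>n$, write $H^j=H^j(\Sp)$, and set
\[
X=L^2(\mathcal I;H^{k+2})\cap H^2(\mathcal I;H^k),\qquad Y=L^2(\mathcal I;H^k).
\]
Let $X_0$ consist of the elements of $X$ that vanish at the ends of $\mathcal I$. For $\eta\in X$ we have $\eta_t\in L^2(\mathcal I;H^{k+1})$. Consequently $\eta$, $\nabla\eta$, $\nabla^2\eta$ and $\eta_t$ lie in $Y\cap L^\infty$, which is a Banach algebra by Moser's product estimate.

Fix a smooth $\chi$ that vanishes at the ends of $\mathcal I$ and has $\chi(t_*)=1$. For $\xi\in\mathfrak{so}(n)$, let $D_\xi=\partial_t-\chi'(t)\,\xi\theta\cdot\nabla$, and define
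\[
\mathcal N(\xi,\eta)=D_\xi^2\eta+f(t)(D_\xi\eta)^{n+2}\det(\nabla^2\eta+\eta I).
\]
This is a continuous polynomial map $\mathfrak{so}(n)\times X\to Y$. The functions $h^\xi(t,\theta)=h(t,e^{\chi(t)\xi}\theta)$ lie in $h+X_0$ and depend continuously on $\xi$. By \eqref{flow}, $\mathcal N(\xi,h^\xi)=0$.

The derivative of $\mathcal N$ in $\eta$ at $(0,h)$ has the form $L\eta=\eta_{tt}+a^{ij}\nabla_{ij}\eta+b\eta_t+c\eta$. The tensor $a$ is uniformly positive, and all $\theta$-derivatives of the coefficients are bounded. Let $\|\cdot\|_j$ be the norm of $L^2(\mathcal I;H^j)$. For $\eta\in X_0$, pair $L\eta$ with $-(1-\Delta)^{k+1}\eta$ and apply G\aa rding's inequality for each $t$. We get
\[
\|\eta_t\|_{k+1}^2+\|\eta\|_{k+2}^2\le C\|L\eta\|_k^2+C\|\eta\|_{k+1}^2,
\]
where $C$ does not grow as $\mathcal I$ shrinks. Since $\|\eta\|_{k+1}\le|\mathcal I|\,\|\eta_t\|_{k+1}$, the last term can be absorbed when $\mathcal I$ is short. The equation then bounds $\eta_{tt}$, so $\|\eta\|_X\le C\|L\eta\|_Y$. The same estimate holds along the segment from $L$ to $\partial_{tt}+\Delta$. By the method of continuity, $L:X_0\to Y$ is invertible.

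The analytic implicit function theorem now shows that $\xi\mapsto h^\xi\in X$ is analytic near $0$. So $\xi\mapsto h(t_*,e^\xi\theta)$ is analytic for each $\theta$, and hence $h(t_*,\cdot)$ is analytic. The level set is parametrized by $h\theta+\nabla h$, whose differential $\nabla^2h+hI$ is positive definite.
\end{proof}

\section{Regularity at the minimum point}\label{sec:min}

The remaining ingredient is the following theorem.

\begin{theorem}\label{minimum}
Let $n\ge2$. There are universal $C,t_0,\gamma_0>0$ such that, for every $u\in\cU$, all heights in $(0,t_0]$ are regular, $C^{-1}I\le D^2u\le CI$ in $S_{t_0}$, and \eqref{rate} holds for some ellipsoid $\mathcal E$ centered at $0$.
\end{theorem}

We first deduce the main results from it.

\begin{proof}[Proof of Theorems \ref{Main} and \ref{Main2}]
Take $Z$ as in Section \ref{sec:level}. Theorem \ref{Main2} is the combination of Theorem \ref{minimum} with Propositions \ref{heights}, \ref{smooth} and \ref{analytic}. If $n\le3$, then $Z$ is empty for every $u\in\cU$. The bounds of Proposition \ref{smooth} are then uniform on the compact set $\cU\times[t_0/2,1/2]$. This extends the Hessian estimate from $S_{t_0}$ to $S_{1/2}$ and proves Theorem \ref{Main}.
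\end{proof}

\subsection{The monotone quantity}
Let $\cU_0\subset\cU$ be the compact set of solutions whose sections $S_t$ are dilates of a single ellipsoid centered at $0$. Put
\[
V(t)=|S_t|,\qquad G(t)=|Du(S_t)|=\int_0^tfV',\qquad Q=G\,\big((V^{1/n})'\big)^n.
\]
The next lemma is due to \cite{MS} for $n=2$ and to \cite[Theorem 1.2]{JMSTX} in general. We include the argument, which is short now that almost every height is known to be regular.

\begin{lemma}\label{mono}
For $u\in\cU$, the function $Q$ is nonincreasing on $(0,1)$. If it is constant, then $u\in\cU_0$ and $Q=|B_1|^2$.
\end{lemma}

\begin{proof}
The function $V^{1/n}$ is $C^1$, and it is concave by Brunn--Minkowski. Also $G$ is locally Lipschitz. So $(\log Q)'$ is a measure with nonpositive singular part, and it suffices to compute at regular heights.

Let $v=h_t$, and let $\rho$ and $(\rho^{ij})$ be the determinant and the cofactor matrix of $\nabla^2h+hI$. Then $V'=\int\rho v$ and $nG=\int v^{-n}$, with integrals over $\Sp$. By \eqref{flow}, $(\log Q)'=-n(\delta_1+f\delta_2)/V'$ almost everywhere, where
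\[
\delta_1=\frac{n-1}n\frac{V'^2}V-\int v\rho^{ij}(v_{ij}+v\delta_{ij}),\qquad\delta_2=\int\rho^2v^{n+2}-\frac{V'^2}{nG}.
\]
Hilbert's local form of the Brunn--Minkowski inequality (see \cite{KM}) says that $\delta_1\ge0$, with equality only if $v=ah+c\cdot\theta$. By Cauchy--Schwarz, $\delta_2\ge0$, with equality only if $\rho v^{n+1}$ is constant.

If both vanish, then $a=V'/(nV)>0$. So $v$ is a positive support function for which $v^{n+1}\det(\nabla^2v+vI)$ is constant. By the Blaschke--Deicke theorem \cite{De}, it is the support function of an ellipsoid centered at $0$. If this holds for almost every $t$, then $h=\int_0^tv$ is even in $\theta$. Hence $c=0$, and $h_t/h$ is independent of $\theta$. Thus $u\in\cU_0$, and a direct computation gives $Q=|B_1|^2$.
\end{proof}

\begin{lemma}\label{round}
As $t\to0$, the distance to $\cU_0$ of every normalized rescaling $t^{-1}u(\sqrt tAx)$, $|\det A|=1$, tends to $0$ uniformly in $u\in\cU$.
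\end{lemma}

\begin{proof}
We argue as in \cite{MS,JMSTX}. By Lemma \ref{caff}, $S_{ct}\subset\frac12S_t$ for all $t$, with $c$ universal. Hence any sequence of such rescalings with $t\to0$ has a subsequence that converges to an entire solution $\bar u$ of an equation \eqref{MA}. It suffices to show that the quantity $Q$ of $\bar u$ is constant.

This quantity is monotone on $(0,\infty)$. It is bounded, because $G\sim V\sim t^{n/2}$ and $V^{1/n}$ is concave. Rescaling with height $t$ replaces $Q(s)$ by $Q(ts)$. Also $Q$ passes to limits in $\cU$, since derivatives of concave functions converge. So limits of normalized rescalings of $\bar u$, as $t\to0$ and as $t\to\infty$, have constant $Q$. By Lemma \ref{mono}, $Q(0+)=Q(\infty)=|B_1|^2$.
\end{proof}

If $u\in\cU_0$, then $Du/|Du|$ is smooth away from $0$. Also $(V^{1/n})'=|B_1|^{2/n}G^{-1/n}$ is locally Lipschitz, so $u$ is locally $C^{1,1}$ away from $0$. Thus $\cU_0\times\{1/2\}$ lies in $\mathcal R$, and it has a compact neighborhood in $\mathcal R$.

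Now let $u\in\cU$, and apply Lemma \ref{round} with height $2t$. By Proposition \ref{smooth}, there is a universal $t_1\in(0,1/2)$ such that \emph{every height $t\le t_1$ is regular}. Moreover, suppose that after a linear change of variables with determinant $\pm1$, the set $S_t$ lies between two balls centered at $0$ with radii $\sim\sqrt t$. This change differs from a normalization of $S_{2t}$ by a bounded map. So in these variables
\begin{equation}\label{scaled}
\begin{gathered}
C^{-1}I\le D^2u\le CI\ \text{ near }\{u=t\},\qquad h\sim th_t\sim\sqrt t,\\
\|h(t)\|_{C^k}+t\|h_t(t)\|_{C^k}\le C_k\sqrt t.
\end{gathered}
\end{equation}
It remains to show that a single change of variables works for all $t$.

\subsection{Decay of the distance from ellipsoids}
For a convex body $D\ni0$, let $R_D$ be the mean of $h_D$ over $\Sp$, and set $d(D)=\|h_D/R_D-1\|_{L^2}$. The function $h_D/R_D$ is bounded and Lipschitz, with constants depending only on $n$. So $B_{R_D/2}\subset D\subset B_{2R_D}$ when $d(D)$ is small. From $h_{TD}(\theta)=h_D(T^{\top}\theta)$ we obtain, for $|\det T|=1$,
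\begin{equation}\label{dfacts}
d(TD)\le d(D)+C|T-I|,\qquad\operatorname{dist}(T,O(n))\le C\big(d(D)+d(TD)\big),
\end{equation}
each inequality holding when its right side is small. For the second, note that $T$ is then bounded, and that $|T^\top\theta|$ is within $C(d(D)+d(TD))$ of a constant in $L^2$.

Define
\[
e(t)=\inf_{|\det T|=1}\ \max_{t/2\le s\le t}d(TS_s),\qquad E(t)=\sup_{s\le t}e(s).
\]
By Lemma \ref{round}, $E(t)\to0$ as $t\to0$, uniformly in $u\in\cU$. When $E(t)$ is small, the infimum defining $e(2^{-j}t)$ is attained by some $T_j$, for each $j\ge0$. Both $T_j$ and $T_{j+1}$ make $S_{2^{-j-1}t}$ nearly round. By \eqref{dfacts}, after composing with orthogonal maps we may assume that
\begin{equation}\label{chain}
|T_{j+1}T_j^{-1}-I|\le CE(2^{-j}t).
\end{equation}

\begin{lemma}\label{improve}
There are universal $\kappa,E_0\in(0,1)$ such that, if $t\le t_1$ and $E(t)\le E_0$, then $e(\kappa t)\le E(t)/2$.
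\end{lemma}

\begin{proof}
We choose $\kappa$ small, and then $E_0$ small depending on $\kappa$. The constants $c,C$, and those implicit in $\sim$, are universal. The constants $C_\kappa$, and those implicit in $O(\cdot)$, may depend on $\kappa$.

Write $E=E(t)$, and rescale so that $t=1$ and $T_0=I$. Let $R(s)$ be the mean of $h(s,\cdot)$, and put $\eta=h-R$ and $\zeta=\eta/R$. Primes denote derivatives in $s$. By \eqref{dfacts} and \eqref{chain},
\begin{equation}\label{apriori}
\|\zeta(s)\|_{L^2}\le C\bar E\quad\text{on }[\kappa^2,1],\qquad\bar E:=E|\log\kappa|.
\end{equation}
So \eqref{scaled} holds on this interval. In particular, $R\sim s^{1/2}$ and $R'\sim s^{-1/2}$.

\emph{Step 1: linearization.} Interpolation between \eqref{apriori} and \eqref{scaled} gives $\|\eta\|_{C^2}=O(E^{9/10})$. Subtracting from \eqref{flow} its mean over the sphere gives $|\eta''|\le C_\kappa(\|\eta'\|_{L^\infty}+\|\eta\|_{C^2})$. Insert this in the inequality
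\[
\sup|\eta'|\le2l^{-1}\sup|\eta|+l\sup|\eta''|,
\]
with $l$ small depending on $\kappa$. We obtain $\eta'=O(E^{9/10})$.

We can now expand \eqref{flow} around $R$, with quadratic errors $O(E^{9/5})$. The mean of the equation is $R''=-fR'^{\,n+2}R^{n-1}+O(E^{9/5})$. With $\mu=R'^{\,-n-2}$, the rest becomes
\begin{equation}\label{lin1}
(\mu\eta')'+fR^{n-2}(\Delta+n-1)\eta=O(E^{9/5}).
\end{equation}
Since $(\mu R')'=(n+1)fR^{n-1}+O(E^{9/5})$, we also have
\begin{equation}\label{lin2}
(a\zeta')'+fR^n(\Delta+2n)\zeta=O(E^{9/5}),\qquad a=\mu R^2.
\end{equation}
Here $\mu\sim s^{n/2+1}$, $a\sim s^{n/2+2}$ and $fR^n\sim s^{n/2}$.

\emph{Step 2: spherical harmonics.} Write $\zeta=\zeta_1+\zeta_2+\zeta_+$, where the terms have degree $1$, degree $2$, and degrees at least $3$. We estimate each of them in $L^2$ for $s\in[\kappa/2,\kappa]$.

By \eqref{lin1}, $R\zeta_1=c_0+c_1\int_s^1\mu^{-1}+O(E^{9/5})$, with $c_0,c_1$ independent of $s$. By \eqref{apriori}, $\|R\zeta_1\|\le C\kappa\bar E$ at $s=\kappa^2$ and at $s=2\kappa^2$. Since $\int_{\kappa^2}^1\mu^{-1}\le C\int_{\kappa^2}^{2\kappa^2}\mu^{-1}$, the same bound holds on $[\kappa^2,1]$, up to $O(E^{9/5})$. Hence
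\[
\|\zeta_1(s)\|\le C\kappa^{1/2}\bar E+O(E^{9/5}).
\]

By \eqref{lin2}, $\zeta_2=c_2+c_3\int_s^1a^{-1}+O(E^{9/5})$. Evaluating at the same two points gives $\|c_3\|\le C\kappa^{n+2}\bar E+O(E^{9/5})$. Hence
\[
\|\zeta_2(s)-\zeta_2(\kappa)\|\le C\kappa^{n/2+1}\bar E+O(E^{9/5}).
\]

On harmonics of degree at least $3$ we have $-(\Delta+2n)\ge n+3$. So \eqref{lin2} shows that $y=\|\zeta_+\|^2-C_\kappa E^{14/5}$ satisfies $(ay')'\ge fR^ny$, for a suitable $C_\kappa$. On $[s/2,2s]$, let $Y$ solve $(aY')'=fR^nY$ with boundary values $1$. After scaling, both coefficients are $\sim1$, so $Y(s)\le1-c$. By comparison,
\[
y(s)\le(1-c)\max\{y(s/2),y(2s),0\}\qquad(2\kappa^2\le s\le1/2).
\]
Starting from $s\in[\kappa/2,\kappa]$, we can iterate this $\lfloor\log_2(1/\kappa)\rfloor-1$ times. Hence
\[
\|\zeta_+(s)\|\le C\kappa^c\bar E+O(E^{7/5}).
\]

\emph{Step 3: change of variables.} Write $\zeta_2(\kappa)=\theta\cdot N\theta$, with $N$ symmetric and trace free. Then $N=O(E)$ and $\det e^{-N}=1$. The support function of $e^{-N}S_s$ is
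\[
R|e^{-N}\theta|+\eta(s,e^{-N}\theta)=R\big(1+\zeta(s)-\zeta_2(\kappa)\big)+O(E^{9/5}),
\]
where $\eta$ is extended to be homogeneous of degree one. Step 2 now gives
\[
e(\kappa)\le C\kappa^c|\log\kappa|\,E+C_\kappa E^{7/5}\le E/2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{minimum}]
Choose a universal $t_0\le t_1$ with $E(t_0)\le E_0$. Lemma \ref{improve}, applied at all heights up to $t$, gives $E(\kappa t)\le E(t)/2$ for $t\le t_0$. Hence $E(t)\le Ct^{2\gamma_0}$ for a universal $\gamma_0>0$.

Take $t=t_0$ in \eqref{chain}. The matrix $T_0$ is universally bounded, since $S_{t_0}$ lies between balls of universal radii. So the $T_j$ converge to a universally bounded matrix $T$ with $|\det T|=1$ and $|TT_j^{-1}-I|\le C2^{-2\gamma_0j}$. It follows that for all $t\le t_0$, both $S_t$ and $TS_t$ lie between balls centered at $0$ with radii $\sim\sqrt t$, and that $d(TS_t)\le Ct^{2\gamma_0}$.

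Now \eqref{scaled} applies in the original variables, and it gives the Hessian bounds in $S_{t_0}\setminus\{0\}$. They hold across $0$ because $Du$ is continuous. Interpolation between the bound on $d(TS_t)$ and \eqref{scaled} gives
\[
\|h_{TS_t}/R_{TS_t}-1\|_{C^k}\le C_kt^{\gamma_0}.
\]
In particular, $|S_t|=|B_1|R_{TS_t}^n(1+O(t^{\gamma_0}))$. This proves \eqref{rate} with $\mathcal E=|B_1|^{-1/n}T^{-1}B_1$.
\end{proof}

\section{Further directions}\label{sec:open}

\begin{enumerate}
\item Is $Z$ always empty when $n\ge4$? The dimension enters the proof of Theorem \ref{Main} only through Theorem \ref{three}, so it would suffice to show that $\cW_s$ is empty. Lemmas \ref{decay} and \ref{size} hold for all $n$. The step that fails is \eqref{xi}. At a point where $D_p^2\phi=I$, the equation for $\phi_{11}$ acquires the term $2g\sum_{1<i<j<n}(\phi_{1ii}\phi_{1jj}-\phi_{1ij}^2)$, which has no sign.

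\item When $n\le3$, does the upper bound on $D^2u$ persist if $f$ is allowed to vanish on an arbitrary subset of $(0,1/2)$?
\end{enumerate}

\end{document}
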